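# An elementary proof of the Karabash–Kostenko–Malamud similarity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be real with $\int(1+|x|)|q|\,dx<\infty$, and let $L=-d^2/dx^2+q$. Karabash, Kostenko and Malamud proved that $(\operatorname{sgn}x)L$ is similar to a self-adjoint operator if and only if $L\ge0$, and if and only if its spectrum is real. We give a short proof using only textbook facts. The similarity comes from the operator monotonicity of the square root, and the converse comes from the minimum principle for harmonic functions. The same argument proves their theorem on periodic potentials, with an explicit bound.

## 1. Introduction

Let $q$ be real, and let $L=-d^2/dx^2+q$ act on its maximal domain in $L^2(\mathbb R)$. Let $J$ be multiplication by $\operatorname{sgn}x$, and put $A=JL$. We say that $A$ is *similar to a self-adjoint operator* if $SAS^{-1}$ is self-adjoint for some bounded $S$ with bounded inverse. We prove the following result, which is Theorem 1.1 of [KKM].

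**Theorem.** *Suppose that*
$$\int_{\mathbb R}(1+|x|)\,|q(x)|\,dx<\infty. \tag{1}$$
*Then the following are equivalent:*

- (i) *$A$ is similar to a self-adjoint operator;*
- (ii) *$A$ is $J$-nonnegative, that is, $L\ge0$;*
- (iii) *the spectrum of $A$ is real.*

### Previous proofs

Ćurgus and Najman [CN] proved (i) for $q=0$. Faddeev and Shterenberg [FS] proved (i)⇔(iii) when $q$ has a finite second moment.

The proof of (ii)⇒(i) in [KKM] uses Langer's spectral function for operators in Krein spaces [L], and treats its critical points $0$ and $\infty$ separately. At $\infty$ it uses a theorem of Ćurgus and Langer [CL]. At $0$ it uses the Naboko–Malamud resolvent criterion and low-energy asymptotics of Weyl functions, obtained from transformation operators. The proof of (iii)⇒(ii) uses the theory of definitizable operators.

Later work gave more general similarity criteria in the nonnegative case. Kostenko [K] treated even coefficients, handling potentials by a Liouville transformation. Ćurgus, Derkach and Trunk [CDT] treated operators $-w^{-1}(r^{-1}f')'$ without evenness. Both works rest on Langer's theory, the Veselić–Akopjan resolvent criterion, and asymptotics of Weyl functions.

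### What is new

The contribution is the proof, which uses no Krein space spectral theory, no Weyl functions and no quoted similarity criterion. It treats $0$ and $\infty$ together, and a zero-energy resonance needs no separate argument. It consists of two short Hilbert space lemmas, both proved in full, and one change of variables.

As by-products we obtain an explicit bound on $\|S\|\|S^{-1}\|$ and the periodic result [KKM, Theorem 1.2]. The Weyl function criteria and the results on general weights in [KKM] are neither used nor reproved.

Several ideas have earlier sources.

- Lemma 1 is a quantitative version of the criterion of Ćurgus [C] and Ćurgus–Najman [CN]. Verifying such a criterion by dilations goes back to Beals [B] and to [CL].
- The operator $G$ in its proof is a geometric mean in the sense of [PW]. The case $X=1$ of the square-root estimate appears in work on Bogoliubov transformations [NNS].
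- Lemma 2 is a relative of Pontryagin's theorem on nonpositive eigenvectors; compare [CL, §1].
- The change of variables is a classical Liouville transformation, as in [K].

### Conventions

Inner products are linear in the first argument. We write $f\asymp g$ if $f/g$ lies between two positive constants.

We use the standard description of $L$ when $\sup_x\int_x^{x+1}|q|<\infty$ (see [T, Chapter 9]). The operator $L$ is self-adjoint and bounded below, and its quadratic form is
$$\ell[f]=\int_{\mathbb R}\big(|f'|^2+q|f|^2\big)\,dx,\qquad f\in H^1(\mathbb R).$$
The form norm is equivalent to the $H^1$ norm. In particular, the space $H^1_c$ of compactly supported $H^1$ functions is a form core.

## 2. Two Hilbert space lemmas

In this section $L$ is any self-adjoint operator in a separable Hilbert space, $J=J^*=J^{-1}$, and $A=JL$. Thus $A$ is closed and $A^*=LJ=JAJ$.

**Lemma 1.** *Let $L\ge0$ have quadratic form $\ell$ and form core $\mathcal D$. Suppose that a self-adjoint operator $X$ and a constant $C$ satisfy*
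$$1\le X\le C,\qquad JX\mathcal D\subset\mathcal D,\qquad \ell[JXf]\le C^2\ell[f]\quad(f\in\mathcal D).$$
*Then $G^{1/2}AG^{-1/2}$ is self-adjoint for some $G$ with $C^{-1}\le G\le C$.*

*Proof.* **Step 1: $L$ is bounded and boundedly invertible.** Put $M=(JLJ)^{1/2}$. The equation
$$G\,JLJ\,G=L \tag{2}$$
is equivalent to $(MGM)^2=MLM$. It therefore has exactly one positive solution,
$$G=M^{-1}(MLM)^{1/2}M^{-1}.$$
Since $G^{-1}LG^{-1}=JLJ$, the positive operator $JG^{-1}J$ also solves (2). Hence $G=JG^{-1}J$, that is, $(JG)^2=1$. Multiplying (2) on the right by $JG$ gives
$$GJL=LJG. \tag{3}$$

The hypothesis says that $XM^2X\le C^2L$. Therefore
$$(MXM)^2\le C^2MLM=(C\,MGM)^2.$$
The square root is operator monotone, so $MXM\le C\,MGM$. Thus $G\ge C^{-1}X\ge C^{-1}$, and then $G=JG^{-1}J\le C$.

**Step 2: general $L$.** The operators $L_n=n^{-1}+nL(L+n)^{-1}$ are positive, bounded and boundedly invertible. By the spectral theorem, $L_nf\to Lf$ for $f\in\operatorname{dom}L$, and for every $f$
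$$\langle L_nf,f\rangle=n^{-1}\|f\|^2+\inf_{g\in\mathcal D}\big(\ell[g]+n\|f-g\|^2\big).$$
(The underlying scalar identity is $\min_b(\lambda|b|^2+n|a-b|^2)=\frac{n\lambda}{\lambda+n}|a|^2$.) Using $JXg$ as a competitor in the infimum for $JXf$, we get
$$\langle L_nJXf,JXf\rangle\le C^2\langle L_nf,f\rangle .$$
So Step 1 applies to $L_n$. It gives $G_n$ with $C^{-1}\le G_n\le C$ and, by (3),
$$\langle JL_nf,G_ng\rangle=\langle G_nf,JL_ng\rangle .$$
A subsequence of $(G_n)$ converges in the weak operator topology to some $G$ with $C^{-1}\le G\le C$. For $f,g\in\operatorname{dom}L$ we obtain $\langle Af,Gg\rangle=\langle Gf,Ag\rangle$.

Thus the closed operator $B=G^{1/2}AG^{-1/2}$ is symmetric. Since $A^*=JAJ$, the adjoint $B^*$ is similar to $B$, and so has no nonreal eigenvalues. Hence $B$ is self-adjoint. ∎

**Lemma 2.** *Suppose that the spectral subspace of $L$ for $(-\infty,0)$ is finite-dimensional. If $A$ has real spectrum and no eigenvalues, then $L\ge0$.*

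*Proof.* Suppose that $\langle Lf,f\rangle=-1$ for some $f\in\operatorname{dom}L$. Put $v=(A-i)f$, and let $f_z=(A-z)^{-1}v$ for $\operatorname{Im}z>0$. Since $Jv=Lf_z-zJf_z$,
$$\operatorname{Im}\big(z\langle f_z,Jv\rangle\big)=(\operatorname{Im}z)\,\langle Lf_z,f_z\rangle .$$
The left side is harmonic, and the right side equals $-1$ at $z=i$. Apply the minimum principle on discs exhausting the upper half-plane. This gives points $z_n\to z_*\in\mathbb R\cup\{\infty\}$ with
$$(\operatorname{Im}z_n)\,\langle Lf_{z_n},f_{z_n}\rangle\le-1.$$
Choose $\varepsilon_n>0$ so that $g_n=\varepsilon_nf_{z_n}$ satisfies $\langle|L|g_n,g_n\rangle=1$. Then
$$\langle Lg_n,g_n\rangle<0,\qquad \varepsilon_n^2\le\operatorname{Im}z_n,\qquad (A-z_n)g_n=\varepsilon_nv. \tag{4}$$

Put $h_n=(A-i)^{-1}Ag_n$. Then $(L-iJ)h_n=Lg_n$, so
$$\langle h_n,(L+iJ)\psi\rangle=\langle Lg_n,\psi\rangle\qquad(\psi\in\operatorname{dom}L). \tag{5}$$
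By Cauchy–Schwarz, the right side has modulus at most $\langle|L|\psi,\psi\rangle^{1/2}$. Also, $L+iJ=J(A+i)$ is onto. By the uniform boundedness principle $(h_n)$ is bounded, and we may assume that $h_n\rightharpoonup h$ weakly.

We claim that $h=0$. By (4),
$$(A-z_n)h_n=\varepsilon_nA(A-i)^{-1}v=\varepsilon_nAf .$$
The graph of $A$ is a closed subspace, hence weakly closed.

- If $z_*\in\mathbb R$, then $\varepsilon_n\to0$, so $Ah=z_*h$. As $A$ has no eigenvalues, $h=0$.
- If $z_*=\infty$, then $\varepsilon_n/z_n\to0$. So $h_n/z_n\to0$ and $A(h_n/z_n)\rightharpoonup h$, whence $h=0$.

Let $e_1,\dots,e_m$ be an orthonormal basis of the negative spectral subspace, with $Le_j=-\mu_je_j$ and $\mu_j>0$. Taking $\psi=e_j$ in (5) gives $\langle g_n,e_j\rangle\to0$. Therefore
$$\langle Lg_n,g_n\rangle=\langle|L|g_n,g_n\rangle-2\sum_{j=1}^m\mu_j|\langle g_n,e_j\rangle|^2\longrightarrow1,$$
which contradicts (4). ∎

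## 3. Similarity from a positive solution

We return to $L=-d^2/dx^2+q$ and $J=\operatorname{sgn}x$.

**Proposition 3.** *Let $\sup_x\int_x^{x+1}|q|<\infty$. Suppose that for some $E\ge0$ the equation $-u''+qu=Eu$ has a positive solution with*
$$u(x)\asymp(1+|x|)^{a_\pm}\quad\text{for }\pm x\ge0,\qquad\text{where } a_\pm>-\tfrac12 .$$
*Then $A$ is similar to a self-adjoint operator.*

*Proof.* The function $\tau(x)=\int_0^xu^2$ is an increasing $C^1$ diffeomorphism of $\mathbb R$ fixing $0$. So the operator $Ug=u\cdot(g\circ\tau)$ is unitary in $L^2(\mathbb R)$, commutes with $J$, and maps $H^1_c$ onto itself. Integrate the identity
$$|(u\varphi)'|^2+(q-E)|u\varphi|^2=u^2|\varphi'|^2+(uu'|\varphi|^2)'$$
with $\varphi=g\circ\tau$ and $g\in H^1_c$. This gives
$$\ell[Ug]=N(g)^2+E\|g\|^2,\qquad N(g)^2:=\int_{\mathbb R} p\,|g'|^2\,dt,\qquad p:=u^4\circ\tau^{-1}. \tag{6}$$
In particular $L\ge0$. On each half-line $1+|\tau(x)|\asymp(1+|x|)^{2a_\pm+1}$, so $p(t)$ is comparable there to a power of $1+|t|$. Hence there is $K\ge1$ with
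$$K^{-2}\le p(4t)/p(t)\le K^2\qquad(t\in\mathbb R). \tag{7}$$

Define
$$(Xg)(t)=5g(t)-4g(4t)-g(t/4).$$
Then $X=5-2(V+V^*)$, where $(Vg)(t)=2g(4t)$ is unitary. So $1\le X\le9$.

Let $g\in H^1_c$. Since $(Xg)(0)=0$, multiplying $Xg$ by $\operatorname{sgn}t$ creates no jump. Thus $JXg\in H^1_c$ and $N(JXg)=N(Xg)$. By (7),
$$N\big(g(4\,\cdot)\big)\le2K\,N(g),\qquad N\big(g(\cdot/4)\big)\le\tfrac12K\,N(g).$$
Therefore
$$N(JXg)\le\big(5+8K+\tfrac12K\big)N(g)\le14K\,N(g).$$
Also $\|JXg\|\le9\|g\|$. By (6), the operator $UXU^*$ satisfies the hypotheses of Lemma 1 with $\mathcal D=H^1_c$ and $C=14K$. ∎

The resulting similarity $S=G^{1/2}$ satisfies $\|S\|\|S^{-1}\|\le14K$.

## 4. Proof of the Theorem

Assume (1), and fix $R>0$ with $\int_{|x|>R}|x||q|\,dx<1$. We need three classical facts, and we include their proofs.

**(a) $A$ has no real eigenvalues. Every positive solution of $u''=qu$ is comparable, on each half-line, to $1$ or to $1+|x|$.**

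For $k\ge0$ consider the equation
$$y(x)=e^{ikx}+\int_x^\infty\frac{\sin k(s-x)}{k}\,q(s)y(s)\,ds,\qquad x\ge R,$$
where the fraction means $s-x$ if $k=0$. The fraction has modulus at most $s$, so the contraction principle gives a bounded continuous solution. It satisfies $-y''+qy=k^2y$ and $y=e^{ikx}+o(1)$ as $x\to+\infty$.

A second solution is $\bar y$ if $k>0$, and $y\int^xy^{-2}\sim x$ if $k=0$. The same reasoning applies at $-\infty$. This proves the claim about positive solutions. It also shows that no nonzero solution of $-y''+qy=k^2y$ is square integrable on either half-line.

If $Af=\pm k^2f$, then $f$ solves this equation for $\pm x>0$, and so vanishes there. Then $f(0)=f'(0)=0$, and $f=0$ by uniqueness for the initial value problem.

**(b) The negative spectral subspace of $L$ is finite-dimensional.**

Choose $-R=x_0<\dots<x_m=R$ with $(x_{j+1}-x_j)\|q\|_{L^1}\le1$, and let $f\in H^1$ vanish at these points. On each complementary interval $I$, with finite endpoint $x_j$, we have
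$$|f(x)|^2\le|x-x_j|\int_I|f'|^2 .$$
By the choice of $R$ and the $x_j$, this gives $\int_I|q||f|^2\le\int_I|f'|^2$. So $\ell\ge0$ on a subspace of $H^1$ of finite codimension, which proves (b).

**(c) If $L\ge0$, then $u''=qu$ has a positive solution.**

Suppose that a nonzero real solution $y$ has zeros $a<b$. Then $f=y\,1_{[a,b]}$ lies in $H^1$ and $\ell[f]=0$. Since $L\ge0$, this gives $f\in\ker L=\ker A$, contrary to (a).

So there are solutions $u_n$ with $u_n(-n)=0$, with $u_n>0$ on $(-n,\infty)$, and with $u_n(0)^2+u_n'(0)^2=1$. Along a subsequence their initial data at $0$ converge, so $u_n$ tends to a nonzero solution $u\ge0$. A zero of $u$ would be a double zero, so $u>0$.

**The three implications.**

(i)⇒(iii). Similar operators have the same spectrum.

(iii)⇒(ii). By (iii) and (a), $A$ has no eigenvalues. By (b), Lemma 2 applies and gives $L\ge0$.

(ii)⇒(i). By (c) and (a), Proposition 3 applies with $E=0$ and $a_\pm\in\{0,1\}$. ∎

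## 5. Periodic potentials

Let $q\in L^1_{\mathrm{loc}}(\mathbb R)$ be real and periodic. By Floquet theory, the equation $-u''+qu=Eu$ with $E=\inf\sigma(L)$ has a positive periodic solution $u$ [W, §§12–13]. If $L\ge0$, Proposition 3 applies with $a_\pm=0$, and (7) holds with $K=(\max u/\min u)^2$. This proves [KKM, Theorem 1.2] in a quantitative form.

**Corollary.** *If $q$ is periodic and $L\ge0$, then $SAS^{-1}$ is self-adjoint for some $S$ with*
$$\|S\|\,\|S^{-1}\|\le14\Big(\frac{\max u}{\min u}\Big)^2 .$$

The restriction on $a_\pm$ in Proposition 3 cannot be dropped. The example in [KKM, §5] has $E=0$ and $u\asymp(1+|x|)^{-1}$, and there $A$ is not similar to a self-adjoint operator.
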